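\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbT}{{\mathbb T}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Targ}{\operatorname{Targ}}
\newcommand{\setdef}[2]{{\left\{ {#1} \ :\ {#2}\right\}}}

\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Shrinking targets for groups of toral automorphisms]{An elementary approach to shrinking targets for groups of toral automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
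We give a short proof of Finkelshtein's theorem that almost every orbit of a subgroup of $\SL_2(\bbZ)$ on the $2$-torus approximates a given point at the rate prescribed by the critical exponent. The method is to choose an averaging operator that is block triangular in the Fourier basis. It needs no boundary theory and no reduction to convex cocompact groups. We also show that the elementary parabolic groups are exceptions to the theorem, and that they are the only ones.
\end{abstract}

\maketitle

\section{Introduction and Statement of Main Results}

Let a subgroup $\Gamma<\SL_2(\bbZ)$ act on the torus $\bbT^2=\bbR^2/\bbZ^2$, equipped with the Lebesgue probability measure $m$. Given $x,y\in\bbT^2$, we ask for which $\alpha>0$ the inequality
\[
\|g.x-y\|<\|g\|^{-\alpha}
\]
holds for infinitely many $g\in\Gamma$. Distances are Euclidean, and matrices carry the operator norm. (When $\alpha\le0$ every $g$ is a solution.) This question was answered by Finkelshtein in \cite{Fin}, and our purpose is to give an elementary proof of the answer.

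\subsection{The rate of approximation for almost every point}\hfill{}\par
The threshold is the \emph{critical exponent} of $\Gamma$ on the hyperbolic plane $\mathbf H^2$,
\[
\delta_\Gamma=\limsup_{n\to\infty}\frac1n\log\#\setdef{g\in\Gamma}{d(g.x_0,x_0)\le n},
\]
which is independent of $x_0\in\mathbf H^2$. We call $\Gamma$ \emph{parabolic} if its image in $\PSL_2(\bbZ)$ is generated by a single parabolic element.

\begin{mthm}[{cf.\ \cite{Fin}}]\label{thmA}
Let $\Gamma$ be any subgroup of $\SL_2(\bbZ)$ and let $y\in\bbT^2$. Then for $m$-a.e.\ $x$ the set
\[
\setdef{g\in\Gamma}{\|g.x-y\|<\|g\|^{-\alpha}}
\]
\begin{enumerate}
\item is finite for all $\alpha>\delta_\Gamma$;
\item is infinite for all $0<\alpha<\delta_\Gamma$, unless $\Gamma$ is parabolic.
\end{enumerate}
\end{mthm}

\begin{remark}
The exception in (2) is not stated in \cite{Fin}, but it is necessary. A parabolic group has $\delta_\Gamma=1/2$, and yet for a.e.\ $x$ the set above is finite for all $\alpha>0$ (Example~\ref{parabolic}). This case is overlooked in \cite[\S5.2]{Fin}, where $\delta_\Gamma>0$ is taken to imply that $\Gamma$ is non-elementary. Every other subgroup is covered by Theorem~\ref{thmA}, including those with cusps and those that are not finitely generated.
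\end{remark}

\begin{remark}
For $\Gamma=\SL_2(\bbZ)$ and almost every $y$, the theorem is due to Ghosh, Gorodnik and Nevo \cite{GGN}. Southerland \cite{Sou} extended the estimates of \cite{Fin} to regular square-tiled surfaces, and Judge and Southerland \cite{JS} obtained a positive exponent for lattice surfaces.

The proof in \cite{Fin} has three stages. Theorems of Sullivan and Stadlbauer produce a convex cocompact subgroup of almost the same exponent. Theorems of Kesten, Kuhn and Shalom then transfer the problem from the torus to the boundary of that subgroup. Finally the boundary operators are estimated by Patterson--Sullivan theory. As noted in \cite{Fin}, the property of Rapid Decay can substitute for the boundary estimate, with some loss. We use none of these results. Our tools are $2\times2$ matrices, Parseval's identity, the first Borel--Cantelli lemma, and the textbook description of elementary Fuchsian groups.
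\end{remark}

For convex cocompact groups, \cite{Fin} contains a finer statement. It plays no role in our proof of Theorem~\ref{thmA}, but the same tools recover it, with $(\log n)^2$ in place of the original $(\log n)^4$.

\begin{mthm}[{cf.\ \cite{Fin}}]\label{thmB}
Suppose that $\Gamma<\SL_2(\bbZ)$ is convex cocompact. Take measurable sets $\Targ_r\subset\bbT^2$, increasing with $r>0$, of measure $\min(1,\pi r^2)$, and a positive decreasing function $\psi$. For $m$-a.e.\ $x$, the number of $g\in\Gamma$ with $g.x\in\Targ_{\psi(\|g\|)}$
\begin{enumerate}
\item is finite when $\sum_n n^{2\delta_\Gamma-1}\psi(n)^2<\infty$;
\item is infinite when $\sum_n(\log n)^2\,n^{-2\delta_\Gamma-1}\psi(n)^{-2}<\infty$.
\end{enumerate}
\end{mthm}

\subsection{The spectral estimate}\hfill{}\par
Let $\pi_0$ be the representation of $\Gamma$ on the space $L^2_0(\bbT^2)$ of functions of mean zero. Theorem~\ref{thmA} follows from the next result by the usual second moment argument.

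\begin{theorem}\label{spec}
Let $\Gamma<\SL_2(\bbZ)$ be non-elementary and let $0<s<\delta_\Gamma$. There are $T>1$ and a non-empty set $F\subset\Gamma$ of matrices of norm at most $T$ such that the operator $M=\frac1{\#F}\sum_{g\in F}\pi_0(g)$ satisfies
\[
\|M^n\|\le n\,T^{-s(n-1)}\qquad\text{for all } n\ge1.
\]
\end{theorem}

The idea is to average only over matrices that preserve a fixed cone of frequencies. Then $M$ is a $2\times2$ block triangular operator. Its diagonal blocks are averages of almost orthogonal terms, so they have norm $O((\#F)^{-1/2})$. The off-diagonal block needs no estimate, because it occurs at most once in each term of $M^n$.

\begin{remark}
Several ingredients have predecessors. Approximating $\delta_\Gamma$ by a semigroup generated by part of one large shell is an idea of Bishop and Jones \cite{BJ}; see also Skenderi \cite{Ske}. Lemma~\ref{many} is a simple case of an argument of Abels, Margulis and Soifer \cite{AMS}. Bounding an average of unitaries by means of disjoint translates of a set goes back to Powers \cite{Pow}. The result closest to Theorem~\ref{spec} is that of de la Harpe, Robertson and Valette \cite{HRV}: if a finite subset $F$ of a hyperbolic group freely generates a semigroup, its average has spectral radius $(\#F)^{-1/2}$ in the regular representation. That result rests on Rapid Decay, whose place is taken here by the triangular form.
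\end{remark}

\subsection{Organization of the paper}\hfill{}\par
In \S\ref{background} we fix notation and dispose of the elementary groups. We prove Theorem~\ref{spec} in \S\ref{estimate} and Theorem~\ref{thmA} in \S\ref{approximation}. The supplementary \S\ref{cocompact} contains the proof of Theorem~\ref{thmB}.

\section{Background and Notation}\label{background}

Constants in $O(\cdot)$ may depend on $\Gamma$ and on the exponents, but not on $T$ or $n$. Put
\[
\Gamma_T=\setdef{g\in\Gamma}{\|g\|\le T},\qquad N(T)=\#\Gamma_T .
\]
Every $g\in\SL_2(\bbR)$ satisfies $\|g^{-1}\|=\|g\|\ge1$, so $\Gamma_T$ is closed under inversion. We take for $x_0$ the point fixed by $\SO(2)$. Then $d(g.x_0,x_0)=2\log\|g\|$, and therefore
\begin{equation}\label{delta}
2\delta_\Gamma=\limsup_{T\to\infty}\frac{\log N(T)}{\log T}.
\end{equation}

\subsection{Elementary groups}\label{elementary}\hfill{}\par
The group $\Gamma$ is \emph{elementary} if it has a finite orbit in $\mathbf H^2\cup\partial\mathbf H^2$. We use the following standard facts \cite[\S2.4]{Kat}. A non-elementary $\Gamma$ contains a hyperbolic matrix, and it preserves no line in $\bbR^2$, since lines are points of $\partial\mathbf H^2$. An elementary $\Gamma$ is finite, or has a subgroup of finite index generated by a hyperbolic matrix, or is parabolic. In the first two cases the shells $\Gamma_{2T}\setminus\Gamma_T$ have bounded size, and so $\delta_\Gamma=0$.

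\begin{example}\label{parabolic}
Let $\Gamma$ be parabolic. In a suitable basis of $\bbZ^2$ it is an infinite group of matrices $\pm\left(\begin{smallmatrix}1&n\\0&1\end{smallmatrix}\right)$. Hence $N(T)$ grows linearly and $\delta_\Gamma=1/2$. On the other hand, the second coordinate of $g.x$ is always $\pm x_2$. Unless $x_2=\pm y_2$ in $\bbR/\bbZ$, the orbit of $x$ stays at a positive distance from $y$, and the set in Theorem~\ref{thmA} is finite for all $\alpha>0$.
\end{example}

\subsection{The Koopman representation}\hfill{}\par
For $f\in L^2_0(\bbT^2)$ we have $\pi_0(g)f(x)=f(g^{-1}.x)$. If $\mu$ is a probability measure on $\Gamma$, we write $\pi_0(\mu)=\sum_g\mu(g)\pi_0(g)$. We index the non-trivial characters of the torus as
\[
e_v(x)=e^{2\pi i\det(v,x)},\qquad v\in\bbZ^2\setminus0 .
\]
They form an orthonormal basis of $L^2_0(\bbT^2)$, and $\pi_0(g)e_v=e_{gv}$ because $\det g=1$. Thus $\pi_0$ is identified with the permutation representation on $\ell^2(\bbZ^2\setminus0)$.

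\section{The Spectral Estimate for the Koopman Representation}\label{estimate}

In this section $\Gamma$ is non-elementary. We derive Theorem~\ref{spec} from a statement about the linear action of $\Gamma$.

\begin{prop}\label{cones}
There are a partition $\bbZ^2\setminus0=P\sqcup Q$ into non-empty sets, a constant $K\ge1$, and sets $F_T\subset\Gamma_T$ for $T\ge1$, with the following properties.
\begin{itemize}
\item[(F1)] $gP\subset P$ for all $g\in F_T$.
\item[(F2)] A vector lies in $gP$ for at most $K$ elements $g\in F_T$, and in $g^{-1}Q$ for at most $K$ elements $g\in F_T$.
\item[(F3)] If $s>0$ and $\#F_T=O(T^{2s})$, then $N(T)=O(T^{2s})$.
\end{itemize}
\end{prop}

\subsection{Reduction to a pair of cones}\hfill{}\par
\begin{proof}[Proof that Proposition~\ref{cones} implies Theorem~\ref{spec}]
Since $s<\delta_\Gamma$, it follows from \eqref{delta} and (F3) that $\#F_T/T^{2s}$ is unbounded. Fix $T>1$ with $\#F_T\ge KT^{2s}$ and let $F=F_T$. Denote by $p$ and $q=1-p$ the orthogonal projections onto $\ell^2(P)$ and $\ell^2(Q)$.

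Let $f\in\ell^2(P)$. By (F2), for each $u$ the sum $\sum_{g\in F}f(g^{-1}u)$ has at most $K$ non-zero terms. The Cauchy--Schwarz inequality gives
\[
\|Mf\|_2^2\le\frac{K}{(\#F)^2}\sum_{g\in F}\sum_{u}|f(g^{-1}u)|^2=\frac K{\#F}\|f\|_2^2\le T^{-2s}\|f\|_2^2 .
\]
Hence $\|Mp\|\le T^{-s}$. The adjoint $M^*$ is the average of the operators $\pi_0(g^{-1})$, so the same computation on $\ell^2(Q)$ gives $\|qM\|=\|M^*q\|\le T^{-s}$.

By (F1) we have $qMp=0$. When we expand
\[
M^n=M(p+q)M\cdots M(p+q)M,
\]
only the terms in which every $p$ stands to the left of every $q$ survive. That is,
\[
M^n=\sum_{j=0}^{n-1}(Mp)^j\,M\,(qM)^{n-1-j}.
\]
As $\|M\|\le1$, each of these $n$ terms has norm at most $T^{-s(n-1)}$.
\end{proof}

\subsection{Two lemmas on matrices}\hfill{}\par
The first lemma says that few integer matrices of a given size can contract a given vector almost maximally.

\begin{lemma}\label{few}
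For every $C\ge1$ there is a constant $K(C)$ such that, for all $T>0$ and $u\in\bbR^2\setminus0$, at most $K(C)$ matrices $g\in\SL_2(\bbZ)$ satisfy
\[
\|g\|\le CT\qquad\text{and}\qquad\|gu\|\le C\|u\|/T .
\]
\end{lemma}

\begin{proof}
Assume $\|u\|=1$ and complete $u$ to a positively oriented orthonormal basis $u,u'$. Let $A\in\SL_2(\bbR)$ have columns $Tu$ and $u'/T$. If $g$ is as in the statement, both columns of $gA$ have length at most $C$, so $\|gA\|\le\sqrt2\,C$. For two such matrices $g,h$, the integer matrix $gh^{-1}=(gA)(hA)^{-1}$ has norm at most $2C^2$. We can take for $K(C)$ the number of integer matrices of norm at most $2C^2$.
\end{proof}

Fix a hyperbolic $a\in\Gamma$ and a basis of $\bbR^2$ in which $a=\diag(\lambda,\lambda^{-1})$ with $|\lambda|>1$. For the rest of this section, coordinates and matrix entries refer to this basis, while $\|\cdot\|$ keeps its meaning. Call $g\in\Gamma$ \emph{dominant} if
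\[
|g_{11}|\ge3\max\bigl(|g_{12}|,|g_{21}|,|g_{22}|\bigr).
\]

\begin{lemma}\label{many}
There is a constant $C_0$ such that for all $T\ge1$ the set $\Gamma_{C_0T}$ contains at least $N(T)/4$ dominant elements.
\end{lemma}

\begin{proof}
The stabilizers of the two coordinate axes are proper subgroups of $\Gamma$, and no group is the union of two proper subgroups. So there is $b\in\Gamma$ with $b_{12}b_{21}\ne0$. The first columns of $I$ and $b$ are then linearly independent, and so are their first rows. It follows that
\[
X\longmapsto\max_{i,j\in\{0,1\}}\bigl|(b^iXb^j)_{11}\bigr|
\]
is a norm on the space of $2\times2$ matrices. All norms on this space are equivalent. Hence there is a constant $L\ge1$ such that, for each $g\in\Gamma$, one of the four matrices $h=b^igb^j$ has all its entries bounded in absolute value by $L|h_{11}|$. Fix $k$ with $\lambda^{2k}\ge3L$. Then
\[
a^kha^k=\begin{pmatrix}\lambda^{2k}h_{11}&h_{12}\\ h_{21}&\lambda^{-2k}h_{22}\end{pmatrix}
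\]
is dominant. The resulting map $g\mapsto a^kha^k$ is at most four-to-one, and it multiplies norms by at most $C_0=\|a^k\|^2\|b\|^2$.
\end{proof}

\subsection{Constructing the cones}\hfill{}\par
\begin{proof}[Proof of Proposition~\ref{cones}]
Define
\begin{gather*}
P=\setdef{v\in\bbZ^2\setminus0}{|v_1|\ge|v_2|},\qquad Q=\setdef{v\in\bbZ^2}{|v_1|<|v_2|},\\
F_T=\setdef{g\in\Gamma}{g\text{ is dominant and }T/2<\|g\|\le T}.
\end{gather*}
Let $g$ be dominant. Since $(g^{-1}v)_2=g_{11}v_2-g_{21}v_1$, the triangle inequality gives
\begin{align*}
|(gv)_1|&\ge\tfrac23|g_{11}||v_1|\ge|(gv)_2| &&\text{for } v\in P,\\
|(g^{-1}v)_2|&\ge\tfrac23|g_{11}||v_2| &&\text{for } v\in Q.
\end{align*}
The first line proves (F1). In both lines the factor $\frac23$ multiplies the largest entry of $g$ and the largest coordinate of $v$. By equivalence of norms there is $C\ge1$, independent of $T$, such that every $g\in F_T$ satisfies
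\[
\|gv\|\ge T\|v\|/C\quad(v\in P),\qquad\quad\|g^{-1}v\|\ge T\|v\|/C\quad(v\in Q).
\]
Thus $u\in gP$ implies $\|g^{-1}u\|\le C\|u\|/T$, and $u\in g^{-1}Q$ implies $\|gu\|\le C\|u\|/T$. Since $\|g^{\pm1}\|\le T$, Lemma~\ref{few} gives (F2) with $K=K(C)$.

Finally, Lemma~\ref{many} shows that $N(T)\le4\sum_{j\ge0}\#F_{2^{-j}C_0T}$, where $F_t$ is empty for $t<1$. Summing a geometric series gives (F3).
\end{proof}

\section{Diophantine Approximation on the Torus}\label{approximation}

The passage from operator norms to shrinking targets is standard (compare \cite{GGN} and \cite[\S5.1]{Fin}). We include the argument.

\begin{lemma}\label{hit}
Let $\mu_n$ be probability measures supported on sets $\Gamma_{T_n}$. Let $A_1\supset A_2\supset\cdots$ be subsets of $\bbT^2$ of positive measure, with $m(A_n)\to0$ and
\[
\sum_n\frac{\|\pi_0(\mu_n)\|^2}{m(A_n)}<\infty .
\]
Then for a.e.\ $x$ there is a sequence $g_n\in\Gamma_{T_n}$, taking infinitely many values, such that $g_n.x\in A_n$ for all large $n$.
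\end{lemma}

\begin{proof}
Let $E_n$ be the set of $x$ with $g.x\notin A_n$ for all $g\in\Gamma_{T_n}$, and let $f_n=1_{A_n}-m(A_n)$. The function $\pi_0(\mu_n)f_n$ equals $-m(A_n)$ on $E_n$. Therefore
\[
m(E_n)\,m(A_n)^2\le\|\pi_0(\mu_n)f_n\|_2^2\le\|\pi_0(\mu_n)\|^2\,m(A_n),
\]
and $\sum m(E_n)<\infty$. By the Borel--Cantelli lemma, a.e.\ $x$ lies in only finitely many $E_n$, which provides the $g_n$. If one value is repeated infinitely often, then $x$ belongs to the null set $\bigcup_{g\in\Gamma}g^{-1}\bigl(\bigcap_nA_n\bigr)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
The set of solutions shrinks as $\alpha$ grows. It is therefore enough to treat rational $\alpha$, and hence one $\alpha$ at a time.

(1) Let $\alpha>\delta_\Gamma$. The points $x$ for which a given $g$ is a solution form a set of measure at most $\pi\|g\|^{-2\alpha}$. By \eqref{delta},
\[
\sum_{g\in\Gamma}\|g\|^{-2\alpha}\le\sum_{k\ge0}N(2^{k+1})\,2^{-2\alpha k}<\infty,
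\]
and the Borel--Cantelli lemma applies.

(2) Let $0<\alpha<s<\delta_\Gamma$. Since $\delta_\Gamma>0$ and $\Gamma$ is not parabolic, it is non-elementary by \S\ref{elementary}. Take $T$, $F$ and $M$ from Theorem~\ref{spec}, and let $\mu_n$ be the $n$-th convolution power of the uniform measure on $F$. It is supported on $\Gamma_{T^n}$, and $\pi_0(\mu_n)=M^n$. If $A_n$ is the open ball of radius $T^{-\alpha n}$ about $y$, then
\[
\frac{\|M^n\|^2}{m(A_n)}=O\bigl(n^2\,T^{-2(s-\alpha)n}\bigr),
\]
which is summable. For a.e.\ $x$, Lemma~\ref{hit} gives infinitely many distinct $g_n\in\Gamma_{T^n}$ with
\[
\|g_n.x-y\|<T^{-\alpha n}\le\|g_n\|^{-\alpha}.\qedhere
\]
\end{proof}

\section{Sharper Rates for Convex Cocompact Groups}\label{cocompact}

The proof of Theorem~\ref{thmA} is complete, and we turn to Theorem~\ref{thmB}. In the next two subsections $\Gamma$ is non-elementary and convex cocompact. We write $\delta=\delta_\Gamma$, which is positive because $\Gamma$ contains a free group of rank two. Coordinates are again the standard ones, and $D_t=\diag(t,t^{-1})$.

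\subsection{Factorization and growth}\hfill{}\par
Write $g\in\Gamma$ as $kD_tk'$ with $k,k'\in\SO(2)$ and $t=\|g\|$. For any $\tau\in[1,t]$ we have $g=h_1h_2^{-1}$, where
\[
h_1=kD_{t/\tau},\qquad h_2=(D_\tau k')^{-1}.
\]
The point $h_1.x_0$ lies on the geodesic segment from $x_0$ to $g.x_0$. By convex cocompactness it is within a bounded distance of the orbit $\Gamma.x_0$. So there is $z\in\SL_2(\bbR)$ with
\begin{equation}\label{factor}
g=g_1g_2^{-1},\qquad g_1=h_1z\in\Gamma,\qquad g_2=h_2z\in\Gamma,\qquad\|z\|\le C,
\end{equation}
where $C\ge1$ now denotes a fixed constant depending only on $\Gamma$.

The following estimate is classical (see \cite{Coo}), and by now it has a quick proof.

\begin{lemma}\label{growth}
The ratio $N(T)/T^{2\delta}$ is bounded above and below by positive constants for $T\ge1$.
\end{lemma}

\begin{proof}
By \eqref{factor}, $N(ST)\le N(CS)N(CT)$ for $S,T\ge1$. So $\varphi(T)=N(C^2T)$ is submultiplicative, and $\varphi(T)\ge\limsup_n\varphi(T^n)^{1/n}=T^{2\delta}$.

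For the upper bound, use Proposition~\ref{cones} and fix $v\in P$. If $\gamma=\gamma_1\cdots\gamma_n$ with all $\gamma_i\in F_T$, then $\gamma v\in\gamma_1P$. Given $\gamma$, there are thus at most $K$ choices for $\gamma_1$, then at most $K$ for $\gamma_2$, and so on. Hence $(\#F_T/K)^n\le N(T^n)$. Letting $n\to\infty$ gives $\#F_T\le KT^{2\delta}$, and (F3) finishes the proof.
\end{proof}

\subsection{Averages over balls}\hfill{}\par
We run Haagerup's factorization argument \cite{Haa} directly on the frequencies. The linear factor below agrees with the one known for spheres in hyperbolic groups; see Nica \cite{Nic}.

\begin{lemma}\label{balls}
For $n\ge1$, the uniform measure $\mu_n$ on $\Gamma_{2^n}$ satisfies $\|\pi_0(\mu_n)\|=O(n2^{-\delta n})$.
\end{lemma}

\begin{proof}
For $j\ge0$ and $w\in\bbZ^2\setminus0$ put
\[
G_j(w)=\setdef{g\in\Gamma}{\|g\|\le2C\cdot2^j,\ \ \|gw\|\ge\frac{2^j}{2C}\|w\|},
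\]
and define $U_je_w=\sum_{g\in G_j(w)}e_{gw}$. The column sums of the matrix $U_j$ are $O(2^{2\delta j})$ by Lemma~\ref{growth}. Its row sums are at most $K(2C)$, by Lemma~\ref{few} applied to $g^{-1}$. By Cauchy--Schwarz, $\|U_j\|=O(2^{\delta j})$.

Let $g=kD_tk'\in\Gamma_{2^n}$ and $v\in\bbZ^2\setminus0$, and write $k'v=(\xi,\eta)$. Apply \eqref{factor}, taking for $\tau$ the point of $[1,t]$ nearest to $|\eta/\xi|^{1/2}$ (with $\tau=t$ if $\xi=0$). Consider $w'=h_2^{-1}v=(\tau\xi,\eta/\tau)$. We have $|w'_1|\ge|w'_2|$ unless $\tau=t$, in which case $h_1$ is a rotation. Similarly $|w'_2|\ge|w'_1|$ unless $\tau=1$, in which case $h_2$ is a rotation. In all cases
\[
\|h_lw'\|\ge\|h_l\|\,\|w'\|/\sqrt2\qquad(l=1,2).
\]
The integer vector $w=g_2^{-1}v=z^{-1}w'$ satisfies $g_lw=h_lw'$ and $\|w\|\le C\|w'\|$. It follows that $g_1\in G_i(w)$ and $g_2\in G_j(w)$, where $i=\lfloor\log_2(t/\tau)\rfloor$ and $j=\lfloor\log_2\tau\rfloor$. Note that $i+j\le n$.

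The $(u,v)$ entry of $U_iU_j^*$ counts the triples $(w,g_1,g_2)$ with $g_1\in G_i(w)$, $g_2\in G_j(w)$, $g_1w=u$ and $g_2w=v$. We have attached such a triple to each $g\in\Gamma_{2^n}$ with $gv=u$, and the triple determines $g$. So the non-negative matrix $\sum_{g\in\Gamma_{2^n}}\pi_0(g)$ is bounded entrywise by $\sum_{i+j\le n}U_iU_j^*$, whose norm is $O(n2^{\delta n})$. It remains to divide by $N(2^n)$ and use Lemma~\ref{growth}.
\end{proof}

\subsection{General targets}\hfill{}\par
\begin{proof}[Proof of Theorem~\ref{thmB}]
Again write $\delta=\delta_\Gamma$. Since $\psi$ is monotone, the two hypotheses imply, respectively, that
\[
\sum_n2^{2\delta n}\psi(2^n)^2<\infty\qquad\text{and}\qquad\sum_nn^22^{-2\delta n}\psi(2^n)^{-2}<\infty .
\]

(1) The shell $\Gamma_{2^{n+1}}\setminus\Gamma_{2^n}$ has $O(2^{2\delta n})$ elements, by Lemma~\ref{growth} or, for elementary $\Gamma$, by \S\ref{elementary}. Hence $\sum_g\psi(\|g\|)^2<\infty$, and the Borel--Cantelli lemma applies.

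(2) The hypothesis forces $\delta>0$, so $\Gamma$ is non-elementary. Replacing $\psi(t)$ by $\min(\psi(t),t^{-\delta/2})$ preserves the hypothesis and shrinks the targets, so we may assume that $\psi(t)\to0$. By Lemma~\ref{balls} we can apply Lemma~\ref{hit} with $T_n=2^n$ and $A_n=\Targ_{\psi(2^n)}$. For a.e.\ $x$ it gives infinitely many distinct $g_n$ with $g_n.x\in A_n\subset\Targ_{\psi(\|g_n\|)}$.
\end{proof}

\end{document}
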